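\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Rad{\operatorname{Rad}}
\def\End{\operatorname{End}}
\def\eps{\varepsilon}

\begin{document}
\title[Hecke algebras in every characteristic]
{Uno's conjecture at bad primes and the representation types of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the Hecke algebra of a finite Coxeter group is of finite, tame or wild representation type, in every characteristic. At bad primes both implications of Uno's conjecture can fail, and new tame algebras appear in types $H_3$ and $H_4$.
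\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $l\ge0$. A finite dimensional $K$--algebra is of exactly one of the representation types {\sf finite}, {\sf tame} and {\sf wild}. We consider the Hecke algebra $\H_q(W)$ of a finite Coxeter group $W$ over $K$, with quadratic relations $(T_s+1)(T_s-q)=0$. For $q=1$ it is a group algebra, whose type is given by the classical theorems of Higman and Bondarenko--Drozd. So we always assume $q\ne0,1$, and we write $e$ for the multiplicative order of $q$. In terms of the degrees $d_i$ of $W$, the {\sf Poincar\'e polynomial} is
\[
P_W(x)=\prod_i\frac{x^{d_i}-1}{x-1}.
\]
Let $\mu\ge0$ be the multiplicity of $q$ as a root of $P_W(x)\in K[x]$. The following goes back to Uno \cite{U}, and is formulated for Weyl groups over an arbitrary splitting field in \cite{A1}.

\begin{conjecture}\label{conj}
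$\H_q(W)$ is of finite type and not semisimple if and only if $\mu=1$.
\end{conjecture}

Building on \cite{U} and \cite{AM}, Ariki treated the classical types in \cite{A1}. He later separated tame from wild, as Erdmann and Nakano had done in type $A$.

\begin{theorem}[\cite{A1,A2,EN}]\label{classical}
Let $W$ be irreducible of classical type and $l\ne2$. Then $\H_q(W)$ is of finite type if $\mu\le1$, tame if $q=-1$ and $\mu=2$, and wild otherwise.
\end{theorem}

A version for blocks, again for $l\ne2$, is in \cite{A3}. Miyachi \cite{Mi} dealt with the exceptional Weyl groups when $l$ is zero or not too small. These results leave out the small primes, and in particular the {\sf bad} ones, at which $\H_q(W)$ is not semisimple even for generic $q$. The exception is type $B$, where $l=2$ is covered by the two parameter criterion of \cite{AM}. We remove all restrictions on $l$ and on $W$.

\begin{theorem}{\bf (Main Theorem)}\label{main}
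Let $W$ be an irreducible finite Coxeter group, and let $l$ be arbitrary.
\begin{itemize}
\item[(1)] If $W=I_2(m)$, then $\H_q(W)$ is tame when $q=-1$ and $m$ is even, and of finite type otherwise.
\item[(2)] If $W$ has rank $\ne2$, then $\H_q(W)$ is of finite type if and only if $\mu\le1$ and $(W,l)$ is not in the list
\begin{equation}\tag{$*$}
(B_n,2)_{n\ge6},\quad (D_n,2)_{n\ge9},\quad (F_4,2),\quad (E_8,2),\quad (H_4,2),\quad (H_4,5).
\end{equation}
\item[(3)] If $W$ has rank $\ne2$, then $\H_q(W)$ is tame exactly in the following cases:
\begin{itemize}
\item[(a)] $W=A_3$ or $A_4$, and $q=-1$;
\item[(b)] $W=H_3$, $l=2$, and $e=3$ or $5$;
\item[(c)] $W=H_4$, $l=2$ or $5$, and $\mu\le1$.
\end{itemize}
\end{itemize}
In all remaining cases $\H_q(W)$ is wild.
\end{theorem}

Proposition \ref{products} extends the classification to reducible groups.

\begin{corollary}\label{cor}
\begin{itemize}
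\item[(1)] Conjecture \ref{conj} holds for every finite Coxeter group if $l$ is zero or good.
\item[(2)] For an irreducible Weyl group and any $l\ne2$, good or bad, $\H_q(W)$ is of finite type if and only if $\mu\le1$.
\end{itemize}
\end{corollary}

\begin{remark}
For $l=2$ both implications of the conjecture fail. If $e=3$, then $\H_q(G_2)$ is of finite type although $\mu=2$. If $e=9$, then $\H_q(D_9)$ is wild although $\mu=1$. Thus the main theorem of \cite{A1} needs the hypothesis $l\ne2$. Its proof uses that $-1$ is not a power of $q$ when $e$ is odd.
\end{remark}

As in \cite{AM,A1}, we examine endomorphism rings of projective modules. We control them by lifting to characteristic zero and using Schur elements. The tabulated data which we use are Schur elements, induced characters, blocks over $\mathbb C$, and characters of left cells. No decomposition matrix in bad characteristic is assumed.

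\section{Reduction to irreducible Coxeter groups}

Let $A$ be a finite dimensional $K$--algebra. For a simple module $S$ let $\eps_S$ be a corresponding primitive idempotent, and put $c_{ST}=\dim\eps_SA\eps_T$. The {\sf corner} of $A$ at a set of simple modules is $\eps A\eps$, where $\eps$ is the sum of their idempotents, chosen orthogonal. Paths are composed from left to right. We use the following standard facts freely.

\begin{itemize}
\item If a quotient, a corner, or a subalgebra which is a bimodule summand of $A$ is wild, or of infinite type, then so is $A$; see \cite[\S2]{EN}. This applies to parabolic subalgebras of $\H_q(W)$.
\item If the separated quiver of $A$ contains a Euclidean diagram, then $A$ is of infinite type. If a connected component properly contains one, then $A$ is wild. In particular, a local algebra which is not wild is generated by two elements.
\item Finite dimensional quotients of special biserial algebras and of clannish algebras are not wild \cite{CB1,CB2}.
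\item If the graded algebra associated with a filtration of $A$ is not wild, then neither is $A$ \cite{Gs}.
\end{itemize}

\begin{lemma}\label{wild}
Let $A$ be symmetric. If $\eps_SA\eps_S$ is not generated by one element and $c_{ST}=1$ for some $T$, then $A$ is wild.
\end{lemma}
\begin{proof}
The ideal $\eps_SA\eps_TA\eps_S$ of $E=\eps_SA\eps_S$ has dimension at most one. So it lies in the simple socle of $E$, which is contained in $\Rad^2E$. The corner at $S,T$ therefore has two loops at $S$ and an arrow from $S$ to $T$.
\end{proof}

The next lemma is the argument of Geiss \cite{Gs} and Crawley-Boevey \cite{CB2}, which also works in mixed characteristic.

\begin{lemma}\label{special}
Let $\Lambda$ be an algebra, free of finite rank over a discrete valuation ring with residue field $K$. If its geometric generic fibre is wild, then so is $K\otimes\Lambda$.
\end{lemma}
\begin{proof}
Let $Z_{d,t}$ be the projective scheme of $d$--dimensional quotient modules $M$ of $\Lambda^d$ with $\dim\End M\ge t$. In a geometric fibre, the points representing a given $M$ form an orbit of dimension $d^2-\dim\End M$. Modules of dimension $d$ depend on at most $d$ parameters if the algebra is not wild, whereas for a wild algebra the number of parameters grows quadratically. So a fibre of $\Lambda$ is wild if and only if the fibre of some $Z_{d,t}$ has dimension greater than $d^2-t+d$. The fibre dimension of a projective morphism is upper semicontinuous.
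\end{proof}

The same criterion shows that wildness is unaffected by extensions of algebraically closed fields.

\begin{proposition}\label{products}
Let $W=W_1\times\cdots\times W_r$. If exactly one $\H_q(W_i)$ is not semisimple, then $\H_q(W)$ has the type of that factor. If exactly two are not semisimple, and all their non--simple blocks are Morita equivalent to $K[y]/(y^2)$, then $\H_q(W)$ is tame. In every other case $\H_q(W)$ is semisimple or wild.
\end{proposition}
\begin{proof}
A non--simple symmetric block has a local corner which maps onto $K[y]/(y^2)$. So a tensor product of three such blocks is wild. Since $K[x,y]/(x^2,y^2)$ is tame, it remains to show that $B\otimes K[y]/(y^2)$ is wild for every basic non--simple symmetric block $B\not\simeq K[x]/(x^2)$.

If $B$ is local, then it has two loops or maps onto $K[x]/(x^3)$, and $K[x,y]/(x^3,y^2)$ is well known to be wild. Otherwise replace $B$ by a corner at $S\ne T$ with $c_{ST}\ne0$. If this has a loop or a double arrow, the separated quiver gives the claim. If not, it is a Nakayama algebra of Loewy length at least three. Then $B\otimes K[y]/(y^2)$ maps onto Han's wild two--point algebra $\Lambda_{32}$; see \cite[\S2]{A2}.
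\end{proof}

From now on $W$ is irreducible of rank $\ne2$. Rank two is treated in the Appendix.

\section{Symmetric orders}

Let $\O$ be a complete discrete valuation ring with residue field $K$, uniformizer $\pi$, and fraction field $F$ of characteristic zero. Finite extensions of $F$ have trivial Brauer group. We write $\overline\Lambda=\Lambda/\pi\Lambda$, and $\sim$ denotes equality up to a unit.

An order $\Lambda$ in a semisimple $F$--algebra is {\sf symmetric} if $\Lambda=\Lambda^\#$, where $\#$ is the dual lattice for a nondegenerate trace form $\tau$. For a central idempotent $\omega$ of $F\Lambda$ we then have
\begin{equation}\label{dual}
\Lambda\cap F\Lambda\omega=(\Lambda\omega)^\#.
\end{equation}
A simple component of $F\Lambda$ has {\sf defect} $\delta$ if its maximal orders $\Gamma$ satisfy $\Gamma^\#=\Rad^\delta\Gamma$. If $F\Lambda$ is split, then $\tau=\sum_\chi\chi/s_\chi$, and the defect of $\chi$ is the valuation of the {\sf Schur element} $s_\chi$. In general it is the valuation of $s_\chi$ in the centre of the component, minus that of the different. Endomorphism rings of projective modules are again symmetric orders, with the same Schur elements. We write $X_S$ for the set of irreducible characters in the projective cover of $S$.

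\begin{lemma}\label{local}
Let $E$ be a split symmetric order of rank $r$.
\begin{itemize}
\item[(1)] If $z\in E$ generates $\overline E$, then $E=\O[z]$ and
\[
s_\chi\sim\prod_{\psi\ne\chi}\bigl(\chi(z)-\psi(z)\bigr)\quad\text{for all }\chi.
\]
If moreover $E$ is local, the $r-1$ factors are nonunits. Conversely, if $E$ is commutative and the formula holds, then $E=\O[z]$. The same is true with $\O[[t]]$ in place of $\O$.
\item[(2)] If $E$ is commutative and local, all defects are at most $\delta$, and $\overline E$ is not wild, then $r\le1+\delta(\delta+1)/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Use Nakayama's lemma and Euler's formula for the dual of $\O[z]$. The latter shows that the displayed condition means $\O[z]^\#=\O[z]$.

(2) We have $\Rad E\subset\pi\O^r$ and $\pi^\delta\O^r\subset E$. Hence $\Rad^{\delta+1}\overline E=0$, and $\Rad^\delta\overline E$ lies in the simple socle. As $\overline E$ has two generators, $r\le(1+2+\cdots+\delta)+1$.
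\end{proof}

A component of defect zero gives a block which is a maximal order. Its reduction is of finite type, and is simple in the split case. For defect one we need a form of the theory of Brauer trees \cite{Ge,Pl,Rg} which allows non--split components and $l=2$.

\begin{lemma}\label{green}
Let $\Lambda$ be a basic block of a symmetric order, with a component of defect one.
\begin{itemize}
\item[(1)] All components have defect one, and $FP$ has length two for every indecomposable projective $\Lambda$--module $P$.
\item[(2)] $\Rad\Lambda=\Rad I$ for a basic hereditary order $I\supset\Lambda$, and $\overline\Lambda$ is not wild.
\item[(3)] If $F\Lambda$ is split and $\Lambda/[\Lambda,\Lambda]$ is free, then $\overline\Lambda$ is of finite type.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $E=\End P$ have a component $FE\omega=M_d(F')$ of defect one. As $E$ is local, in a suitable basis $E\omega\subset\O+\Rad I$, where $I$ consists of the integral matrices which are upper triangular modulo the maximal ideal of $F'$. We have $I^\#=\Rad I$. By \eqref{dual},
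\[
(\O+\Rad I)^\#\subset(E\omega)^\#\subset E\omega\subset\O+\Rad I.
\]
The first term is the preimage of a hyperplane in $I/\Rad I=K^d$. So $d\le2$ and $E\omega=\O+\Rad I$.

If $d=2$, all four terms agree. Then $\omega\in E$, so $\omega=1$. If $d=1$, put $E'=E(1-\omega)$. Then $E'/E'^\#\simeq E\omega/(E\omega)^\#=K$, so $E'^\#=\Rad E'$. Thus $E'$ is the left order of its radical, and is hereditary \cite[\S39]{Re}. Being local, it is the valuation ring of a field, and its defect is one. Since the block is connected, (1) follows.

(2) As $\Lambda$ is basic, there is a product $I$ of orders as above with $\Lambda\subset I$ and $\Rad\Lambda\subset\Rad I$. Then $\Rad I=I^\#\subset\Lambda$, so the radicals agree. In each component, $\Rad I$ is spanned by the paths on an oriented cycle through the primitive idempotents, a full turn being a uniformizer. By (1), each primitive idempotent of $\Lambda$ is a sum of two primitive idempotents of $I$. So two of these arrows start and two end at each vertex of $\Lambda$, and the product of two arrows vanishes unless they are consecutive on a cycle. Hence $\overline\Lambda$ is a quotient of a special biserial algebra.

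(3) Form the connected graph whose vertices are the characters and whose edges are the simple modules of $A=\overline\Lambda$. It has $\dim A/[A,A]$ vertices and $\dim A/([A,A]+\Rad A)$ edges. The symmetrizing form vanishes on $[A,A]$ but not on $\Rad A$. So there are fewer edges than vertices, and the graph is a tree. The two full turns at $S$ add up to $\pi\eps_S$. After changing signs of arrows, we see that $A$ is a quotient of a Brauer tree algebra.
\end{proof}

We apply this to lifts of $\H_q(W)$, with $\tau(T_w)=\delta_{w,1}$. For $l>0$ let $\O_K$ be the ring of Witt vectors of $K$ and $\zeta\in\O_K$ the Teichm\"uller lift of $q$. We recall three facts about the algebra with generic parameter $x=v^2$ from \cite[Chapters 7--11]{GP}. Its characters are labelled by those of $W$, compatibly with parabolic induction.

\begin{itemize}
\item[(H1)] It splits over $\mathbb Q(x)$ in types $A,B,D,F_4,E_6$, over $\mathbb Q(v)$ in types $E_7,E_8$, and over $\mathbb Q(\sqrt5,v)$ in types $H_3,H_4$. We have $s_\chi=f_\chi x^{-a_\chi}p_\chi(x)$, where $f_\chi$ is an algebraic integer and $p_\chi$ is a monic divisor of $P_W$. The bad primes are those not coprime to some $f_\chi$.
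\item[(H2)] Let $w_0$ be the longest element and $N$ its length. Put $n_\chi=\sum_r(1-\chi(r)/\chi(1))$, where $r$ runs over the reflections. The central element $T_{w_0}^2$ acts on $\chi$ by $x^{2N-n_\chi}$. So $q^{n_\chi}$ is constant on blocks. If $w_0$ is central, $T_{w_0}$ acts by $\pm v^{2N-n_\chi}$, the sign being that of $\chi(w_0)$.
\item[(H3)] The quotient by the span of the commutators is free. Consequently, projective $\H_q(W)$--modules are determined by the characters of their lifts \cite{GR}.
\end{itemize}

Let $J$ be Lusztig's asymptotic ring \cite{L2}; for $H_3$ and $H_4$ see also \cite{dC}. It has a $\Z$--basis $(t_w)$ with nonnegative structure constants, and a trace with $\tau(t_yt_w)=\delta_{y,w^{-1}}$ whose Schur elements are the $f_\chi$. The anti--involution $t_w^*=t_{w^{-1}}$ fixes every character. The unit is a sum of orthogonal idempotents $t_d$, one for each left cell, and $Jt_d$ affords the character of the cell. The use of cells at bad primes goes back to Gyoja \cite{Gy} and Rouquier \cite{Ro}.

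\begin{lemma}\label{J}
If $\mu=0$, then $\H_q(W)\simeq K\otimes J$, and the characters of left cells are characters of projective modules. If $K\otimes J$ is wild, or of infinite type, then so is $\H_q(W)$ for every $q$.
\end{lemma}
\begin{proof}
Lusztig's homomorphism $\phi$ from the generic algebra to $\Z[v^{\pm1}]\otimes J$ is an isomorphism over $\mathbb Q(v)$. Comparing the discriminants of the two traces gives $(\det\phi)^2\sim\prod_\chi p_\chi^{\chi(1)^2}$. So $\phi$ is an isomorphism once $P_W$ is inverted. For the last assertion, specialize the parameter $q+t\in K[[t]]$ to $q$. Then apply Lemma \ref{special}, or Gabriel's theorem that finite type is open \cite{Ga}.
\end{proof}

\section{Multiple roots in characteristic zero}

For Weyl groups this section overlaps with \cite{Mi}. We give a proof because we need wildness, and need it also for $H_3$ and $H_4$.

\begin{lemma}\label{eight}
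Let $K=\mathbb C$, $q\ne-1$ and $\mu=2$. If the block containing the trivial character is not wild, then it has at most eight characters.
\end{lemma}
\begin{proof}
Work over $\O=\mathbb C[[t]]$ with $x=q\exp(t)$. By (H1) and Lemma \ref{green}, all characters of the block have defect two. Write $1/s_\chi=u_\chi t^{-2}+\cdots$ with $u_\chi\ne0$. The central element $z=1-x^{-2N}T_{w_0}^2$ acts on $\chi$ by $n_\chi t+\cdots$.

The module category of $\H_q(W)$ is a quotient of a highest weight category ordered by $n_\chi$, whose standard objects map to reductions of the characters \cite{GGOR}. Twisting by the sign character reverses this order. Hence $n_\chi$ attains its minimum on $X_S$ at exactly one character, which occurs with multiplicity one and determines $S$. The same holds for the maximum. We call these two characters {\sf extreme}. They are distinct, because the defects are positive.

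{\it Step 1.} Let $E$ be the endomorphism order of the projective cover of $S$. Projection onto the extreme characters maps $\overline E$ onto $\mathbb C[y]/(y^2)$, and $z$ maps to a generator. So $z$ can be taken as one of two generators of $E$, and $E$ is commutative. Thus all decomposition numbers are at most one, and $|X_S|\le4$ by Lemma \ref{local}(2). The integrality of $\tau(\eps_S)$ and $\tau(z\eps_S)$ gives
\begin{equation}\label{sums}
\sum_{\chi\in X_S}u_\chi=\sum_{\chi\in X_S}n_\chi u_\chi=0.
\end{equation}
Hence $|X_S|$ is $3$ or $4$. We call $X_S$ a {\sf triangle} or a {\sf square} accordingly.

{\it Step 2. A square meets every other $X_T$ in $0$ or $2$ points, and two triangles meet in at most one point.} By \eqref{sums}, no triangle lies in a square. Suppose that $X_S=Z\cup\{\chi\}$ and $X_T=Z\cup\{\psi\}$ with $Z=X_S\cap X_T$ and $\chi,\psi\notin Z$. Then \eqref{sums} gives $n_\chi=n_\psi$. One extreme character of $X_S$ lies in $Z$. It is then extreme of the same kind in $X_T$, which forces $S=T$. Finally, by Lemmas \ref{local}(1) and \ref{wild}, a square cannot meet another set in exactly one point.

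{\it Step 3. A triangle meets at most one other triangle.} Otherwise consider the corner at the three simple modules concerned. At each vertex, the paths through another vertex lie in the socle of the three dimensional local algebra. So there is a loop at each vertex. The anti--involution $T_w\mapsto T_{w^{-1}}$ fixes all characters, hence all simple modules, so the quiver is symmetric. It is also connected, and its separated quiver is wild.

{\it Step 4.} Call two characters {\sf twins} if they belong to the same sets $X_S$. Twins have the same reduction. Since $q\ne-1$, each $T_s$ has the same eigenvalue multiplicities on them, so they have the same $n_\chi$. Therefore an extreme character has no twin.

If there were only triangles, two points of a triangle would be twins by Step 3. So there is a square $X$. If its intersections with the other sets were pairwise equal or disjoint, every point of $X$ would have a twin. So there are sets $Y,Z$ with $X\cap Y=\{a,b\}$ and $X\cap Z=\{a,c\}$, where $b\ne c$. Put $U=X\cup Y\cup Z$. By Step 2, $|U|=7$ if $Y$ and $Z$ are squares, and $|U|=6$ otherwise. In each case membership in $X,Y,Z$ identifies $U$ with a set of nonzero vectors of $\mathbb F_2^3$.

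Let $M$ be one of our sets which meets $U$ but is not contained in it. Suppose first that $M$ meets each of $X,Y,Z$ evenly. Then the vectors of $M\cap U$ add up to zero. So $M$ is a square and $M\cap U$ is a line of the Fano plane. Two lines share an odd number of points, so all such $M$ have the same point outside $U$.

Otherwise $M$ is a triangle which meets a triangle among $Y,Z$, say $Z$. By Step 3, $M$ is unique and $Y$ is a square. Then $U=X\cup Y$ has six points, and $M$ has just one point outside $U$.

Thus the sets which meet $U$ cover at most eight points. A set disjoint from $U$ could meet such an $M$ only in one point, which Steps 2 and 3 exclude. As the block is connected, the lemma follows.
\end{proof}

\begin{proposition}\label{two}
If $e$ divides at least two degrees of $W$, then $\H_q(W)$ is wild, unless $q=-1$ and $W$ is $A_3$ or $A_4$.
\end{proposition}
\begin{proof}
By Lemma \ref{special}, applied over $\O_K$ with parameter $\zeta$, we may assume $K=\mathbb C$. Theorem \ref{classical} covers the classical types. Passing to parabolic subgroups, we are left with $H_3$ for $e=2$, and with
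\[
F_4\ (e=3,4,6),\quad E_6\ (e=6),\quad E_8\ (e=5,8,10,12),\quad H_4\ (e=3,4,5,6,10).
\]
In the displayed cases $\mu=2$, and the block of the trivial character has at least nine characters \cite[Appendix F]{GP}, \cite{Mu}. So Lemma \ref{eight} applies.

We denote the characters of $H_3$ by $1,3,\bar3,5,4$ and their sign twists by $1',3',\bar3',5',4'$. Here $3,\bar3$ are the two reflection characters, and $1+3+\bar3+5$ is induced from the trivial character of $I_2(5)$. For $q=-1$, the projective cover of the trivial module of $I_2(5)$ induces to the sum of the eight characters of odd degree. All have defect three. The reflection representations have a one dimensional constituent, because the adjacency matrix of the Coxeter graph is singular. So the projective cover of the trivial module contains all characters of degrees $1$ and $3$. A complementary summand would lie in $5+5'$, which contradicts \eqref{sums} since $n_5\ne n_{5'}$. Thus there is a commutative local endomorphism order of rank eight, and Lemma \ref{local}(2) gives wildness.
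\end{proof}

\section{The cases of finite type}

\begin{proposition}\label{finite}
If $\mu\le1$ and $(W,l)$ is not in $(*)$, then $\H_q(W)$ is of finite type.
\end{proposition}
\begin{proof}
If $l=0$, take $\O=K[[\pi]]$ and $\zeta=q$. If $l>0$, take $\O=\O_K$, with $\sqrt5$ adjoined for $(H_3,5)$. Lift $q$ to $\tilde q=\zeta$ if $\mu=0$, and to $\tilde q=\zeta(1+\pi)$ if $\mu=1$. Then $P_W(\tilde q)$ has valuation $\mu$. The algebra splits over $F$ by (H1). Indeed, $\tilde q$ is a square unless $l=2$ and $\mu=1$, and in that case $W$ has an odd degree and is of type $A$, $D$ or $E_6$.

By Lemma \ref{green}(3) and (H3), it suffices to show that all defects are at most one. We use the generic degrees $P_W/s_\chi$ listed in \cite[\S\S13.8, 13.9]{Ca} and \cite[Appendix E]{GP}. Outside $(*)$, every $f_\chi$ has valuation at most one. This settles the cases where $\mu=0$ or $l$ is not bad. The remaining cases are these.
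\[
\begin{array}{c|c|l@{\qquad\quad}c|c|l}
W&l&e&W&l&e\\ \hline
D_5&2&5&E_7&3&5,7,8,10,14\\
D_7&2&7&E_8&3&7,14,20\\
E_6&2&5,9&H_4&3&20\\
F_4&3&8&E_8&5&7,9,14,18,24\\
E_6&3&5,8&H_3&5&3,6
\end{array}
\]
In each of them, the lists show that the $e$th cyclotomic polynomial divides the generic degree of every $\chi$ for which $f_\chi$ is not a unit of $\O$. So $p_\chi(\tilde q)$ is a unit for these $\chi$, as required.
\end{proof}

\section{Weyl groups in characteristic two}

In this section $l=2$.

\begin{proposition}\label{generic}
If $W$ is $B_6$, $D_9$, $F_4$ or $E_8$, then $\H_q(W)$ is wild for every $q$.
\end{proposition}
\begin{proof}
By Lemma \ref{J} it suffices to treat $K\otimes J$. In $B_6$ take the family of symbols with entries $0,\dots,4$, and in $D_9$ the one with entries $0,\dots,5$. All their characters have $f_\chi=4$. Each admissible pairing of the entries gives a left cell, whose character is the sum of the four symbols in which every pair is split between the rows \cite[Chapter 22]{L2}. Take the pairings
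\[
\{01,23\},\ \{12,34\}\ \text{ in }B_6,\qquad \{01,23,45\},\ \{05,12,34\}\ \text{ in }D_9.
\]
In each case the two cells have exactly one common constituent. The order $\O_K\otimes t_dJt_d$ of such a cell is local, because an idempotent with $k$ constituents has trace $k/4$. It has rank four and defects two. Now Lemmas \ref{local}(1) and \ref{wild} apply.

In $F_4$ and $E_8$ take the family with group $G=\mathfrak S_4$, respectively $\mathfrak S_5$. Lusztig \cite[\S3]{L1} attaches a subgroup $G'\subset G$ to each of its left cells, and the dihedral group of order $8$ occurs. By \cite{BFO}, which proves \cite[3.15]{L1}, $t_dJt_d$ is the convolution ring of $G$--equivariant vector bundles on $G/G'\times G/G'$. The bundles supported on the diagonal form a copy of the representation ring $R(G')$, which is a bimodule summand.

Let $G'$ be dihedral of order $8$, with characters $1,a,b,ab,\rho$. In $K\otimes R(G')$ the elements $y=1+a$ and $z=1+b$ satisfy
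\[
y^2=z^2=y\rho=z\rho=0,\qquad \rho^2=yz.
\]
So this algebra is local and needs three generators. It is therefore wild.
\end{proof}

\begin{proposition}\label{merge}
$\H_q(W)$ is wild in the following cases: {\rm(a)} $B_n$ with $e=n\in\{3,5\}$; {\rm(b)} $D_n$ with $e=n-1\in\{3,5,7\}$; {\rm(c)} $E_7$ with $e=9$; {\rm(d)} $E_7$ with $e=7$.
\end{proposition}
\begin{proof}
We label characters by bipartitions or as in \cite{Ca}, and we compute induced characters by the Littlewood--Richardson rule or from \cite{Al2}. Induce the following characters of left cells:
\begin{itemize}
\item[(a)] $(n-2\,|\,1)+(\emptyset\,|\,n-1)$ from $B_{n-1}$;
\item[(b)] the trivial character from $A_1\times D_{n-2}$;
\item[(c)] the trivial character from $D_6$;
\item[(d)] $\phi_{30,3}+\phi_{15,4}$ from $E_6$.
\end{itemize}
These subgroups have $\mu=0$, so the results are projective by Lemma \ref{J}. By (H2) we may discard the constituents with $e\nmid n_\chi$. This leaves a projective module $P$ with the character below. The last column lists $n_\chi/e$, with the sign of $\chi(w_0)$ as a superscript.
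\[
\begin{array}{c|l|l}
{\rm(a)}&(\emptyset|n-1,1)+(n-2|1,1)+(\emptyset|n)+(n-1|1)&4^-,4^+,2^-,2^-\\
{\rm(b)}&(n-2,1|1)+(n-2,2|\emptyset)+(n-1|1)+(n|\emptyset)&4^-,4^+,2^-,0^+\\
{\rm(c)}&\phi_{56,3}+\phi_{35,4}+\phi_{7,1}+\phi_{1,0}&4^-,4^+,2^-,0^+\\
{\rm(d)}&\phi_{120,4}+\phi_{15,7}+\phi_{405,8}+\phi_{216,9}&6^+,6^-,8^+,8^-
\end{array}
\]

Lift $P$ to $R=\O_K[[x-\zeta]]$. All four characters are defined over $\mathbb Q(x)$, so $\End P\subset R^4$. By the lists of generic degrees, their Schur elements are nonunits of $R$, and the first character $\chi$ has $s_\chi\sim2(x-\zeta)$.

We claim that $P$ is indecomposable. No summand has an irreducible character. So if $P$ decomposes, a summand has character $\chi+\psi$. Applying $\tau$ to $T_{w_0}$ minus its eigenvalue on $\psi$, we find that $s_\chi$ divides the difference of the two eigenvalues of $T_{w_0}$. These eigenvalues have the form $\pm x^k$. Divisibility by $2$ forces equal exponents, and divisibility by $x-\zeta$ then forces equal signs. This contradicts the last column.

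As $s_\chi$ is not a product of three nonunits of $R$, Lemma \ref{local}(1) shows that $K\otimes\End P$ is not generated by one element. By Lemma \ref{wild} it remains to find a projective character whose scalar product with $P$ is one. In (a), induce the trivial character of $B_{n-1}$. In (b) with $n>4$, and in (c), induce the sign character of $A_2$. In (b) with $n=4$, induce $1\otimes{\rm sgn}\otimes{\rm sgn}$ from $A_1^3$. In (d), induce $\phi_{6,1}$ from $E_6$. The only common constituent is $(n-1|1)$ in (a) and $\chi$ otherwise, and it occurs once.
\end{proof}

\section{Type $H_3$ and type $H_4$}

\begin{proposition}\label{H3}
If $l=2$ and $e=3$ or $5$, then $\H_q(H_3)$ is tame.
\end{proposition}
\begin{proof}
Lift $q$ to $v^2\in\O_K$, where $v$ is not a root of unity, and put $u=v^e$. Then $u\equiv1\pmod 2$. Exactly six characters have positive defect, namely $1,\psi,4,4',\psi',1'$. Here $\psi=5$ if $e=3$, and $\psi$ is one of $3,\bar3$ if $e=5$. Their Schur elements, up to units, and the eigenvalues of $T_{w_0}$ are as follows.
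\[
\begin{array}{l|cccccc}
&1&\psi&4&4'&\psi'&1'\\ \hline
s_\chi&u^4-1&u^4-1&2(u^2-1)&2(u^2-1)&u^4-1&u^4-1\\
e=3&u^{10}&u^6&u^5&-u^5&-u^4&-1\\
e=5&u^6&-u^4&u^3&-u^3&u^2&-1
\end{array}
\]
The parabolic subalgebra of type $I_2(5)$ is semisimple if $e=3$, and that of type $A_2$ is semisimple if $e=5$. Inducing its simple modules and discarding defect zero gives the projective characters
\[
\begin{array}{llll}
e=3:&1+\psi,&\psi+4+4'+\psi',&\psi'+1';\\
e=5:&1+\psi+4+4',&\psi+4+4'+\psi',&4+4'+\psi'+1'.
\end{array}
\]
For each of them the formula of Lemma \ref{local}(1) holds with $z=T_{w_0}$. So each endomorphism order is generated by $T_{w_0}$, and is local. By (H3), the six characters form a block $A$ with three simple modules $1,S,1'$. An endomorphism which vanishes on $k$ constituents reduces into the $k$th power of the radical of the endomorphism ring.

Let $C$ be the algebra with arrows $\alpha:S\to1$, $\beta:S\to1'$, reverse arrows $\alpha',\beta'$, a loop $\gamma$ at $S$, and relations
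\[
\alpha\alpha'+\beta\beta'=0,\qquad \gamma\alpha=\gamma\beta=\alpha'\gamma=\beta'\gamma=0.
\]
It is clannish, as one sees by merging $1$ and $1'$ into a vertex with a special idempotent loop. We show that $A$ is of infinite type, and that $A$ modulo its socle is a quotient of $C$, up to Morita equivalence.

Let $e=3$. Then $c_{1S}=c_{1'S}=1$ and $c_{11'}=0$. There are no loops at $1$ and $1'$, since $q\ne-1$. The corner at $S$ is $K[\gamma]/(\gamma^4)$, and $\alpha\alpha'$, $\beta\beta'$ lie in its socle. So $A$ has the quiver of $C$, and satisfies the relations of $C$ modulo the socle. The separated quiver is $\widetilde D_5$.

Let $e=5$. In the corner at $1,1'$, a path from one vertex through the other and back vanishes on two constituents. So there are loops at both vertices, and the separated quiver contains $\widetilde A_3$.

To find the quiver of $A$ itself, let $T_2,T_3$ generate the subalgebra of type $A_2$, with $T_1T_3=T_3T_1$. By Frobenius reciprocity, $1,S,1'$ restrict to its three simple modules. An extension of two of $1,S,1'$ splits over this subalgebra, so it is determined by the off--diagonal part of $T_1$. That part commutes with $T_3$, and it changes the eigenvalue of $T_1$ by the quadratic relation. On $S$, the conjugate elements $T_1,T_3$ have the same two eigenlines. It follows that $\alpha,\alpha',\beta,\beta'$ are the only arrows. The sign twist fixes $S$ and swaps $1$ and $1'$. So $\alpha\alpha'$ and $\beta\beta'$ generate the same ideal of the uniserial corner at $S$. After multiplying $\beta$ by a unit of this corner, $\alpha\alpha'+\beta\beta'=0$.
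\end{proof}

The group $H_4$ has a family $\mathcal F$ of sixteen characters, each fixed by the sign twist. We denote them by their degrees, with the sign of $\chi(w_0)$ as a superscript. Six are rational, and the others form five pairs $\chi,\bar\chi$ of Galois conjugates with values in $\mathbb Q(\sqrt5)$. The table shows one member of each pair. It gives $f_\chi$ up to algebraic units \cite{AL,GP}, and the multiplicities in the three kinds of left cell of $\mathcal F$, which we name by their sizes \cite{Al}.
\[
\begin{array}{c|cccccc|ccccc}
&\multicolumn{6}{c|}{\text{rational}}&\multicolumn{5}{c}{\text{pairs}}\\
&8^+&40^+&48^-&8^-&10^+&18^+&24^+&16^-&24^-&30^+&6^+\\ \hline
f_\chi&8&40&12&10&10&10&120&20&30&30&30\\ \hline
326&1&1&2&1&0&1&1&0&1&1&0\\
392&0&2&2&0&1&1&1&1&1&1&0\\
436&0&2&2&0&0&0&1&1&1&2&1
\end{array}
\]
Outside $\mathcal F$ we have $f_\chi\in\{1,2\}$ for rational $\chi$, and $f_\chi\sim\sqrt5$ otherwise.

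\begin{proposition}\label{H45}
If $l=5$ and $\mu\le1$, then $\H_q(H_4)$ is tame.
\end{proposition}
\begin{proof}
Lift $q$ to $\O_K$ as in Proposition \ref{finite}, without adjoining $\sqrt5$. A pair of conjugate characters gives one component, with centre $F(\sqrt5)$ and different $(\sqrt5)$. If $\mu=1$ then $e=12$, and $p_\chi(\zeta)=0$ only for the characters of degrees $1$, $25$ and $48$. These are rational and have $f_\chi$ prime to $5$. So all components have defect at most one, and the algebra is not wild by Lemma \ref{green}(2).

Now consider the projective $\O_K\otimes J$--module of a cell of size $436$. Over $F$ it has eight constituents of defect one, counted with multiplicity, and six of them come from pairs. By Lemma \ref{green}(1), some indecomposable summand has two constituents which both come from pairs. Its endomorphism order has rank at least four, and over $\O_K[\sqrt5]$ all its defects are two. By Lemma \ref{local}(1), the reduction is a local algebra which is not generated by one element. So $K\otimes J$ is of infinite type, and Lemma \ref{J} finishes the proof.
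\end{proof}

For $l=2$ the multiplicity $\mu$ is even, since all degrees of $H_4$ are even.

\begin{proposition}\label{H42}
If $l=2$ and $\mu=0$, then $\H_q(H_4)$ is tame.
\end{proposition}
\begin{proof}
By Lemma \ref{J} we may work with $\O\otimes J$, where $\O=\O_K$. Seven characters have defect greater than one. By Lemma \ref{green} they form a sum of blocks $\Lambda$, and the other blocks are not wild. Every indecomposable projective $\Lambda$--module is a summand of some $\Lambda t_d$, whose character is one of
\begin{align*}
\Psi&=8^++24^++\overline{24}{}^++40^++2\cdot48^-,\\
\Psi'&=24^++\overline{24}{}^++2\cdot40^++2\cdot48^-+16^-+\overline{16}{}^-.
\end{align*}

{\it Step 1.} Let $\sigma\in J$ be the image of $w_0$ under $\phi$ at $v=1$; compare \cite{Ma}. It is central, $\sigma^2=1$ and $\sigma^*=\sigma$. We claim that $\Lambda$ is free over $\O\langle\sigma\rangle$.

The sum of the squares of the coefficients of $\sigma t_d$ is $\tau(\sigma t_d(\sigma t_d)^*)=1$. So $\sigma t_d=\pm t_w$ for some $w$. Thus one of $\pm\sigma$ acts on $Jt_d$ by an involution with nonnegative integer entries, which must be a permutation matrix. The summand $\Lambda t_d$ is therefore a sum of free and trivial lattices for this involution. The trace of $\sigma$ on $\Psi$ and on $\Psi'$ is zero, so there is no trivial summand.

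{\it Step 2.} Put $y=1+\sigma$ and $\Lambda^-=\Lambda\frac{1-\sigma}2$. By Step 1 and \eqref{dual},
\[
\Lambda^-\simeq\Lambda/y\Lambda,\qquad (\Lambda^-)^\#=(1-\sigma)\Lambda=2\Lambda^-.
\]
So $\Lambda^-$ is symmetric for $2\tau$, with all defects one. As $y\in\Rad\Lambda$, Lemma \ref{green}(1) shows that each indecomposable projective $\Lambda$--module has exactly two constituents of sign $-$. By Step 1, its constituents of sign $+$ have the same total degree as these two.

Hence $\Psi$ is indecomposable and $\Psi'$ has two summands. Since $32$ is not a sum of copies of $24$ and $40$, neither summand contains both $16^-$ and $\overline{16}{}^-$. Thus, for a suitable choice of conjugates, $\Lambda$ has three simple modules $0,1,2$, with projective characters
\[
\Psi,\qquad 24^++40^++48^-+16^-,\qquad \overline{24}{}^++40^++48^-+\overline{16}{}^-.
\]
The order $\eps_0\Lambda\eps_0$ is not commutative. So its reduction is not generated by one element, and $\overline\Lambda$ is of infinite type.

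{\it Step 3.} Replace $\Lambda$ by its basic order, and describe $\Lambda^-$ as in Lemma \ref{green}(2). The cycle of $48^-$ passes twice through $0$, and once through each of $1$ and $2$. The anti--involution $*$ fixes the simple modules, so there cannot be just one arrow between $1$ and $2$. The cycle is therefore
\[
0\xrightarrow{\alpha}1\xrightarrow{\alpha'}0\xrightarrow{\beta}2\xrightarrow{\beta'}0.
\]
The other two cycles are the loops $2\eps_1-\alpha'\beta\beta'\alpha$ and $2\eps_2-\beta'\alpha\alpha'\beta$. So the idempotents and these four arrows generate $\Lambda^-$. Lifting the arrows to $\Lambda$, we get
\[
\alpha'\alpha\in y\Lambda,\qquad \beta'\beta\in y\Lambda,\qquad
\alpha\alpha'\beta\beta'+\beta\beta'\alpha\alpha'=2\eps_0+y\lambda
\]
for some $\lambda\in\eps_0\Lambda\eps_0$. On $8^+$ the arrows act by $0$ and $y$ acts by $2$. So $\lambda$ acts by $-1$, and is a unit of $\eps_0\Lambda\eps_0$.

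Consequently $y\eps_0\in\Rad^4\overline\Lambda$. Hence $\overline\Lambda$ is generated by the idempotents, the four arrows, and $\eta_i=y\eps_i$ for $i=1,2$. Give the arrows weight $1$ and the $\eta_i$ weight $3$, and filter $\overline\Lambda$ by the spans of the paths of weight at least $k$. Then $\alpha'\alpha$ and $\beta'\beta$ lie in the third term. The elements $\alpha\eta_1=y\eps_0\alpha$ and $\eta_1\alpha'=\alpha'y\eps_0$ lie in the fifth term, and so do $\beta\eta_2$ and $\eta_2\beta'$. So in the associated graded algebra
\[
\alpha'\alpha=\beta'\beta=\alpha\eta_1=\eta_1\alpha'=\beta\eta_2=\eta_2\beta'=0.
\]
This is a quotient of a special biserial algebra. Hence $\overline\Lambda$ is not wild.
\end{proof}

\begin{remark}
The decomposition matrix found in Step 2 is that of the principal $2$--block of $SL_2(5)$, whose defect group is quaternion.
\end{remark}

\begin{proposition}\label{H415}
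If $l=2$ and $e=15$, then $\H_q(H_4)$ is wild.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the lift to $\O_K$ with parameter $v^2$, where $v$ is not a root of unity. The characters $\theta_1=\phi_{16,3}$ and $\theta_2=\phi_{16,6}$ are exchanged by $v\mapsto-v$, so they have the same reduction. They have $n_\chi=45$, and their common Schur element is $2\kappa$ with $\kappa\in2\O_K$. Let $Y$ consist of $\theta_1,\theta_2$, the trivial character and the two reflection characters. The characters with $15\mid n_\chi$ are those of $Y$, their sign twists, and those of $\mathcal F$.

The characters $1,5,5'$ of $H_3$ have defect zero. On restriction to $H_3$, each $\theta_i$ contains $1$ and $5$ once. No other member of $Y$ contains $5$, and no member contains $5'$. Among the characters with $15\mid n_\chi$, only those of $Y$ contain $1$.

Let $S_1$ and $S_2$ be the constituents of the reduction of $\theta_1$ whose restrictions contain $1$ and $5$ respectively. Write $X_i$ and $\eps_i$ for $X_{S_i}$ and $\eps_{S_i}$. Then $X_1\subset Y$, and $X_1\cap X_2=\{\theta_1,\theta_2\}$. Since $T_{w_0}$ acts on $\theta_1,\theta_2$ by opposite units, projection to these characters maps each of the local orders $\eps_i\Lambda\eps_i$ onto
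\[
\Omega=\{(a,b)\in\O_K^2\mid a\equiv b\bmod2\}.
\]
We have $\Omega^\#=\kappa\Omega\ne\Omega$, so $X_2$ contains a further character. Its restriction contains $5$, so it lies in $\mathcal F$, and its restriction also contains $5'$. Let $S_3$ be a constituent of its reduction whose restriction contains $5'$. Then $X_3$ meets $X_2$, and is disjoint from $Y$.

For $a\in\eps_1\Lambda\eps_2$ and $b\in\eps_2\Lambda\eps_1$, the product $ab$ lies in $\Omega^\#\subset2\Omega$ by \eqref{dual}. The product $ba$ has the same image in $\Omega$. So for $i=1,2$, the surjection of $\eps_i\Lambda\eps_i$ onto $\Omega/2\Omega\simeq K[y]/(y^2)$ kills all paths through the other two vertices. The corner at $S_1,S_2,S_3$ thus has loops at $S_1$ and $S_2$, and arrows $S_1\rightleftarrows S_2\rightleftarrows S_3$. Its separated quiver is wild.
\end{proof}

\section{Proof of the Main Theorem}

Part (1) is proved in the Appendix, so let $W$ have rank $\ne2$. The Weyl groups in $(*)$ give wild algebras for all $q$, by Proposition \ref{generic} and passage to parabolic subgroups. The other cases with $\mu\le1$ are covered by Propositions \ref{finite}, \ref{H45} and \ref{H42}.

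Let $\mu\ge2$. If $e$ divides two degrees, Proposition \ref{two} applies, and its two exceptions are tame by Theorem \ref{classical}. Otherwise $e$ divides exactly one degree, and $l$ divides the same degree. The list of degrees shows that $l=2$. Apart from the Weyl groups in $(*)$, the possibilities are
\begin{gather*}
B_n\ (e\le n\le5),\qquad D_n\ (e<n\le8),\qquad E_7\ (e=5,7,9),\\
H_3\ (e=3,5),\qquad H_4\ (e=15).
\end{gather*}
As $e$ is odd, each group in the first line has a parabolic subgroup covered by Proposition \ref{merge}. The second line is settled by Propositions \ref{H3} and \ref{H415}. This proves Theorem \ref{main}.

We turn to Corollary \ref{cor}. The primes in $(*)$ are bad, and for Weyl groups they equal $2$. For $I_2(m)$ with $l$ not bad, and for $G_2$ with $l=3$, we have $\mu\ge2$ exactly when $q=-1$ and $m$ is even. This gives (2). If $l$ is not bad, (H1) shows that $\H_q(W)$ is semisimple exactly when $\mu=0$. So (1) follows for irreducible groups, and then in general by Proposition \ref{products}.

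\section{Appendix}

We prove Theorem \ref{main}(1), which over $\mathbb C$ extends the finiteness criterion of \cite{U}. Let $A$ be a block of $\H_q(I_2(m))$.

Suppose that $q\ne-1$. Then $A$ is generated by two idempotents $a,b$, and $z=(a-b)^2$ is central. Put $u=ab(1-a)$ and $u'=(1-a)ba$. The elements $a,z,u,u'$ generate $A$, and
\[
uu'=z(1-z)a,\qquad u'u=z(1-z)(1-a).
\]
If $z(1-z)$ is invertible, $A$ is a matrix algebra over a quotient of $K[z]$. Otherwise $z$ or $1-z$ is nilpotent, so $z$ is a polynomial in $z(1-z)$. Then $a,u,u'$ generate $A$, and $A$ is a Nakayama algebra. In both cases $A$ is of finite type.

Suppose that $q=-1$. The generators $a=T_1+1$ and $b=T_2+1$ have square zero, and $z=ab+ba$ is central. If $z$ is invertible, $A$ is again a matrix algebra over a quotient of $K[z]$. The remaining block is local. It is a quotient of $K\langle a,b\rangle/(a^2,b^2)$ in which long words vanish, so it is not wild. Modulo words of length at least two, the braid relation reads $a=b$ if $m$ is odd, and is vacuous if $m$ is even. So this block is generated by one element if $m$ is odd, and has two loops if $m$ is even. It is of finite type in the first case and tame in the second.

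\begin{thebibliography}{GGOR}
\bibitem[Al1]{Al} D.~Alvis, The left cells of the Coxeter group of type $H_4$, J. Algebra 107 (1987).
\bibitem[Al2]{Al2} D.~Alvis, Induce/restrict matrices for exceptional Weyl groups, arXiv preprint, 2005.
\bibitem[AL]{AL} D.~Alvis and G.~Lusztig, The representations and generic degrees of the Hecke algebra of type $H_4$, J. Reine Angew. Math. 336 (1982); correction, 449 (1994).
\bibitem[A1]{A1} S.~Ariki, Uno's conjecture on representation types of Hecke algebras, arXiv:math/0108176.
\bibitem[A2]{A2} S.~Ariki, Hecke algebras of classical type and their representation type, Proc. London Math. Soc. 91 (2005); corrigendum, 92 (2006).
\bibitem[A3]{A3} S.~Ariki, Representation type for block algebras of Hecke algebras of classical type, Adv. Math. 317 (2017).
\bibitem[AM]{AM} S.~Ariki and A.~Mathas, The representation type of Hecke algebras of type $B$, Adv. Math. 181 (2004).
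\bibitem[BFO]{BFO} R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik, On tensor categories attached to cells in affine Weyl groups, III, Israel J. Math. 170 (2009).
\bibitem[Ca]{Ca} R.~W.~Carter, Finite groups of Lie type: conjugacy classes and complex characters, Wiley, 1985.
\bibitem[CB1]{CB1} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, J. London Math. Soc. 40 (1989).
\bibitem[CB2]{CB2} W.~Crawley-Boevey, Tameness of biserial algebras, Arch. Math. 65 (1995).
\bibitem[dC]{dC} F.~du Cloux, Positivity results for the Hecke algebras of noncrystallographic finite Coxeter groups, J. Algebra 303 (2006).
\bibitem[EN]{EN} K.~Erdmann and D.~K.~Nakano, Representation type of Hecke algebras of type $A$, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[Ga]{Ga} P.~Gabriel, Finite representation type is open, in: Lecture Notes in Math. 488, Springer, 1975.
\bibitem[Ge]{Ge} M.~Geck, Brauer trees of Hecke algebras, Comm. Algebra 20 (1992).
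\bibitem[GP]{GP} M.~Geck and G.~Pfeiffer, Characters of finite Coxeter groups and Iwahori--Hecke algebras, Oxford Univ. Press, 2000.
\bibitem[GR]{GR} M.~Geck and R.~Rouquier, Centers and simple modules for Iwahori--Hecke algebras, in: Progr. Math. 141, Birkh\"auser, 1997.
\bibitem[Gs]{Gs} C.~Geiss, On degenerations of tame and wild algebras, Arch. Math. 64 (1995).
\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier, On the category $\mathcal O$ for rational Cherednik algebras, Invent. Math. 154 (2003).
\bibitem[Gy]{Gy} A.~Gyoja, Cells and modular representations of Hecke algebras, Osaka J. Math. 33 (1996).
\bibitem[L1]{L1} G.~Lusztig, Leading coefficients of character values of Hecke algebras, Proc. Sympos. Pure Math. 47, Part 2 (1987).
\bibitem[L2]{L2} G.~Lusztig, Hecke algebras with unequal parameters, CRM Monograph Series 18, Amer. Math. Soc., 2003.
\bibitem[Ma]{Ma} A.~Mathas, On the left cell representations of Iwahori--Hecke algebras of finite Coxeter groups, J. London Math. Soc. 54 (1996).
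\bibitem[Mi]{Mi} H.~Miyachi, Uno's conjecture for the exceptional Iwahori--Hecke algebras, RIMS K\^oky\^uroku Bessatsu B11 (2009), 155--177.
\bibitem[Mu]{Mu} J.~M\"uller, Decomposition numbers for generic Iwahori--Hecke algebras of non-crystallographic type, J. Algebra 189 (1997).
\bibitem[Pl]{Pl} W.~Plesken, Group rings of finite groups over $p$--adic integers, Lecture Notes in Math. 1026, Springer, 1983.
\bibitem[Re]{Re} I.~Reiner, Maximal orders, Academic Press, 1975.
\bibitem[Rg]{Rg} K.~W.~Roggenkamp, Blocks of cyclic defect and Green-orders, Comm. Algebra 20 (1992).
\bibitem[Ro]{Ro} R.~Rouquier, Familles et blocs d'alg\`ebres de Hecke, C. R. Acad. Sci. Paris 329 (1999).
\bibitem[U]{U} K.~Uno, On representations of non-semisimple specialized Hecke algebras, J. Algebra 149 (1992).
\end{thebibliography}
\end{document}
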